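\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\holim}{\operatorname*{holim}}
\newcommand{\sh}{\underline{\Gamma}}
\newcommand{\claim}[2]{\medskip\noindent{\bf Claim #1.} {\em #2}\smallskip}

\title[Biseparating maps and stable isomorphism]{Biseparating maps between spaces of smooth sections and stable isomorphism of vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E$ and $F$ be real or complex vector bundles of finite rank over connected manifolds $M$ and $M'$. It is shown that a linear biseparating map between their spaces of $C^\infty$ sections exists if and only if there is a diffeomorphism $h:M'\to M$ such that $h^*E$ and $F$ are stably isomorphic. In particular, an invertible differential operator turns the vector fields on the $2$-sphere into pairs of functions, which is impossible in every finite order of differentiability. As a further consequence of the method, a generic system of $k$ linear partial differential equations in at least $k+2$ unknown functions is reduced to $u_1=\dots=u_k=0$ by an invertible differential substitution, and the sheaves of solutions of generic systems are classified by topological $K$-theory.
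\end{abstract}

\maketitle

\section{Introduction}

A manifold can be recovered from its algebra of differentiable functions (\cite{My,Mr,Gb}), and a vector bundle can be recovered from its module of sections (\cite{Sw}). In both cases the multiplication carries more information than is needed. Often it suffices to know the linear structure, and to know which pairs of sections have disjoint cozero sets. The bijections preserving these data are called {\em biseparating}. For smooth sections over a fixed manifold, they are essentially the isomorphisms of sheaves of vector spaces.

For finite orders of differentiability the situation is well understood. Araujo (\cite{A}) proved that every linear biseparating map between spaces of vector-valued functions of class $C^m$, $1\le m<\infty$, has the form $(Tf)(y)=(Jy)(f(h(y)))$, where $h$ is a diffeomorphism and each $Jy$ is an isomorphism. Applied in charts, his theorem shows that two bundles whose spaces of $C^m$ sections are related in this way are isomorphic. Continuous sections of Banach bundles are treated in \cite{LNW}, and continuous separating maps between spaces of differentiable functions in \cite{LW}. Leung and Tang (\cite{LT}) obtained the same pointwise formula for $C^\infty$ functions, under the stronger assumption that $T$ preserves common zeros. The description of biseparating maps in class $C^\infty$ is Problem 2 in \cite{A}. Here derivatives can occur, as the map $(u,v)\mapsto(u,v+\partial_1u)$ shows. The question is then how much of the bundle such a map has to preserve.

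The goal of this paper is to answer this question for all bundles of finite rank. We shall prove that {\em there is a linear biseparating map between the spaces of smooth sections of $E\to M$ and $F\to M'$ if and only if there is a diffeomorphism $h:M'\to M$ such that $h^*E$ and $F$ are stably isomorphic} (Theorem~\ref{main}). No compactness, continuity or restriction on the rank is assumed. So the invariant is exactly the class of the bundle in topological $K$-theory, torsion included. All unstable information, such as the Euler class, is lost. For instance, the sheaf of vector fields on $S^n$ is isomorphic to the sheaf of $n$-tuples of functions for every $n$, although $S^n$ is parallelizable only for $n=1,3,7$. We give an explicit operator for $S^2$.

The same method applies to underdetermined systems. Gromov (\cite[2.3.8]{Gr}; see also \cite{DL}) proved that a generic linear system $Lu=g$ with more unknowns than equations has a right inverse which is a differential operator. We shall see that much more is true when there are at least two more unknowns than equations. On any manifold, and whatever the orders of the equations, {\em a generic system of $k$ equations is transformed into $u_1=\dots=u_k=0$ by an invertible differential substitution}. Its solutions are thus parametrized bijectively by arbitrary functions. If the unknown is a section of a bundle $W$, then the sheaf of solutions is classified by the class $[W]-k$ in $K$-theory (Theorem~\ref{systems}). One extra unknown is not enough (Proposition~\ref{sharp}).

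The closest earlier results are algebraic. Stafford (\cite{St}) proved that projective modules of rank at least two over a Weyl algebra are free. Coutinho and Holland (\cite{CH}) obtained theorems of this type for smooth affine varieties, and Quadrat and Robertz (\cite{QR}) used Stafford's work to parametrize linear systems with polynomial coefficients. Quillen's theorem on filtered rings (\cite[\S6]{Q}) computes the $K$-theory of algebraic differential operators. All these results depend on Noetherian hypotheses, which fail for smooth coefficients. We replace the first group of results by Gromov's theorem, combined with an exchange argument in the tradition of Bass (\cite{Ba}). We replace Quillen's theorem by an index construction with Toeplitz matrices, related in spirit to the work of Cuntz (\cite{Cu}). The local description of biseparating maps in Section 3 adapts the argument of Peetre (\cite{Pe}).

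\medskip

Manifolds are smooth, Hausdorff, second countable, connected, without boundary and of positive dimension, and $n:=\dim M$. The field $\K$ is $\R$ or $\C$. Bundles are smooth $\K$-vector bundles of finite positive rank, and $\K^k$ also denotes a trivial bundle. Two bundles $E,F$ over $M$ are {\em stably isomorphic} if $E\oplus\K^k\cong F\oplus\K^k$ for some $k$. We write $\Gamma(E)$ for the space of smooth sections of $E$, $\sh(E)$ for their sheaf, and $c(f)$ for the cozero set of $f\in\Gamma(E)$.

Differential operators are linear, have smooth coefficients, and have locally finite order. The words {\em invertible} and {\em right invertible} always refer to inverses which are differential operators. If $d=(d_1,\dots,d_k)$ is a tuple of positive integers, then $\Diff_d(W)$ is the space of systems $L=(L_1,\dots,L_k)$, where $L_b:\Gamma(W)\to C^\infty(M,\K)$ has order at most $d_b$. This is the space of sections of a vector bundle, and we give it the strong (Whitney) $C^\infty$ topology. A property is {\em generic} if it holds on a dense open set. Finally, $\nu(N):=\binom{N+n}{n}$.

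\section{Some preliminary results}

Our first lemma will give the smoothness of the support map. For the polynomial $(t-h)^2(t+2h)=t^3-3h^2t+2h^3$ it is the theorem of Joris (\cite{J}) that $h$ is smooth whenever $h^2$ and $h^3$ are. Power series were used in that context by Amemiya and Masuda (\cite{AM}).

\begin{lemma}\label{root}
Suppose that $V\subset\R^n$ is open, and that $P(y,t)$ is a monic polynomial of degree $N$ in $t$ with coefficients in $C^\infty(V,\R)$. Let $\mu>N/2$, and let $h:V\to\R$ be a continuous function such that $h(y)$ is a root of $P(y,\cdot)$ of multiplicity at least $\mu$ for every $y$. Then $h$ is smooth.
\end{lemma}

\begin{proof}
Fix $m\ge2$ and a closed ball $B\subset V$. We are going to show that the differences of order $m$ satisfy $|\Delta_v^mh(y)|\le|v|^{m-1}$ for all $y\in B$ and all sufficiently small $v$. By the classical characterization of H\"older--Zygmund classes, this makes $h$ of class $C^{m-2}$ in the interior of $B$, and the lemma follows.

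Suppose instead that $|\Delta^m_{v_j}h(y_j)|>\epsilon_j^{m-1}$, where $y_j\in B$, $v_j=\epsilon_jw_j$, $|w_j|=1$, and $1>\epsilon_j\to0$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and for a real sequence $z=(z_j)$ put
\[\|z\|:=\lim_{\mathcal U}|z_j|^{1/\log(1/\epsilon_j)}.\]
The sequences with $\|z\|<\infty$, modulo those with $\|z\|=0$, form a field containing $\R$, on which $\|\cdot\|$ is an ultrametric absolute value. Let $\mathbb F$ be its completion and $O$ the closed unit ball of $\mathbb F$. Bounded sequences give elements of $O$, and $\epsilon:=(\epsilon_j)$ has $\|\epsilon\|=e^{-1}$. The formula
\[\widehat a(s):=\sum_{l\ge0}\Big(\frac{\partial_{w_j}^la(y_j)}{l!}\Big)_j\,s^l\]
defines a homomorphism $C^\infty(V,\R)\to O[[s]]$. By Taylor's formula, $\widehat a(i\epsilon)$ is the class of $(a(y_j+iv_j))_j$ for $i=0,\dots,m$.

The monic polynomials of degree $N$ with a root of multiplicity at least $\mu$ form a closed algebraic variety defined over $\mathbb Q$, because they are the image of the finite map $(z,Q)\mapsto(t-z)^\mu Q(t)$. The coefficients of $P$ satisfy the equations of this variety, and so do those of $\widehat P\in O[[s]][t]$. Hence $\widehat P$ has a root $\widehat h$ of multiplicity at least $\mu$ in an algebraic closure of the fraction field of $O[[s]]$. Since $\mu>N/2$, this root is unique, so it lies in the fraction field itself. Now $O$ is a valuation ring of rank one, hence completely integrally closed, and then $O[[s]]$ is completely integrally closed as well (\cite[Chapter V, \S1.4]{Bo}). Therefore $\widehat h\in O[[s]]$, and $(t-\widehat h)^\mu$ divides $\widehat P$ in $O[[s]][t]$.

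Evaluating at $s=i\epsilon$ and using uniqueness again, we see that $\widehat h(i\epsilon)$ is the class of $(h(y_j+iv_j))_j$. The difference of order $m$ annihilates the terms of $\widehat h$ of degree less than $m$. So $\|(\Delta^m_{v_j}h(y_j))_j\|\le e^{-m}$, whereas we assumed this number to be at least $e^{-(m-1)}$.
\end{proof}

The next theorem is due to Gromov (\cite[2.3.8]{Gr}). We need it for equations of different orders, and we include a complete algebraic proof.

\begin{theorem}\label{gromov}
Suppose that $W$ is a bundle of rank $r>k$ over $M$, and that $d_1,\dots,d_k\ge1$. Then a generic $L\in\Diff_d(W)$ has a right inverse of finite order.
\end{theorem}

\begin{proof}
Formal transposition is a homeomorphism between the corresponding spaces of operators. So it is enough to find left inverses for generic operators which, in a chart, are $r\times k$ matrices
\[L_{ab}=\sum_{|\alpha|\le d_b}c_{ab\alpha}\partial^\alpha .\]
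We first regard the coefficients as differential indeterminates. Let $S$ be the polynomial ring over $\K$ in the variables $\partial^\beta c_{ab\alpha}$. We call $|\beta|$ the {\em level} of such a variable, and write $S_\ell$ for the subring generated by the variables of level at most $\ell$, with $S_{-1}:=\K$. The principal symbol is the matrix $\sigma(\xi)$ with entries $\sum_{|\alpha|=d_b}c_{ab\alpha}\xi^\alpha$.

Let $\mathcal N$ be the left $S[\partial]$-module with generators $e_1,\dots,e_k$ and relations $\sum_bL_{ab}e_b=0$, $a=1,\dots,r$. Consider the ideal
\[\mathfrak a:=\{\varphi\in S:\varphi e_b=0\text{ for every }b\}.\]
Then $\varphi\in\mathfrak a$ if and only if $\varphi\cdot{\rm Id}=HL$ for some matrix $H$ over $S[\partial]$.

\claim{1}{$\mathfrak a\ne0$.}

Let $\mathsf Q$ be the fraction field of $S$. If $\mathfrak a=0$, then one of the generators, say $e_1$, is nonzero in $\mathsf Q\otimes_S\mathcal N$. The fraction field of the symmetric algebra of this $\mathsf Q$-vector space is a differential field extension of $\mathsf Q$. The images $u_b$ of the $e_b$ in it satisfy $Lu=0$ and $u_1\ne0$.

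Let $c:=c_{r10}$, and let $\mathsf Q_0$ be the differential field generated by all the other coefficients. We can solve the last equation of $Lu=0$ for $c$. It follows that the $\nu(N)$ elements $\partial^\beta c$, $|\beta|\le N$, which are algebraically independent over $\mathsf Q_0$, lie in the field generated over $\mathsf Q_0$ by the $\partial^\alpha u_b$ with $|\alpha|\le N+d_b$.

On the other hand, differentiating the first $k$ equations up to order $N$ gives $k\nu(N)$ linear relations over $\mathsf Q_0$ among these $\partial^\alpha u_b$. The relations are independent, because the first $k$ rows of $\sigma$ have nonzero determinant. So the transcendence degree of that field is at most $\sum_b(\nu(N+d_b)-\nu(N))=O(N^{n-1})$. This is a contradiction for large $N$.

\claim{2}{Let $\mathfrak p$ be a nonzero prime ideal of $S_\ell$ of height at most $n$, and let $\mathfrak P:=\mathfrak pS$. Then there is $f\in\mathfrak p$ such that $\sigma(df)$ has a left inverse over the local ring $S_{\mathfrak P}$, where $df:=(\partial_1f,\dots,\partial_nf)$.}

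Take the least $l\ge0$ such that $\mathfrak P$ is generated by $\mathfrak p_0:=\mathfrak P\cap S_l$. If $\mathfrak p_0$ were stable under $\partial/\partial w$ for all variables $w$ of level $l$, then it would be generated by elements of $S_{l-1}$, since the characteristic is zero. So there are $f\in\mathfrak p_0$ and a coefficient $c$ of $L$ for which
\[s(\xi):=\sum_{|\beta|=l}\frac{\partial f}{\partial(\partial^\beta c)}\,\xi^\beta\]
is nonzero over the fraction field $\mathsf k$ of $S_l/\mathfrak p_0$. Modulo $\mathfrak P$, the variables of level $l+1$ are algebraically independent over $\mathsf k$, and each $\partial_if$ is an affine function of them. The coefficients in $\partial_if$ of the variables $\partial^\gamma c$, $|\gamma|=l+1$, are those of the polynomial $\xi_is(\xi)$. These $n$ polynomials are linearly independent. Hence $\partial_1f,\dots,\partial_nf$ are algebraically independent over $\mathsf k$.

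It now suffices to see that some maximal minor of $\sigma(\xi)$ is nonzero in $\mathsf k[\xi]$. The values of $\sigma$ at the $n$ coordinate covectors are $r\times k$ matrices of distinct variables. The maximal minors of all of them generate an ideal of height $n(r-k+1)>n$, which cannot be contained in $\mathfrak p$. The claim is proved.

\claim{3}{If, in addition, $\mathfrak p$ is a minimal prime of $\mathfrak a\cap S_\ell$, then $\mathfrak a\not\subset\mathfrak P$.}

We have to show that all the $e_b$ vanish in the $S_{\mathfrak P}[\partial]$-module $\mathcal N_{\mathfrak P}$. Suppose not, and take $f$ as in Claim 2. Since $\mathfrak p$ is minimal, a power of $f$ annihilates all the $e_b$ in $\mathcal N_{\mathfrak P}$. Let $m$ be the least integer such that $f^{\max(m-d_b,0)}e_b=0$ for every $b$, and let $I:=\{b:m>d_b\}$. Then $I\neq\emptyset$, and $e_b=0$ for $b\notin I$. Multiply the relations of $\mathcal N_{\mathfrak P}$ by $f^{m-1}$, and use the identity
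\[f^{m-1}L_{ab}=\sum_i\binom{m-1}{i}({\rm ad}f)^i(L_{ab})\,f^{m-1-i}.\]
For $b\in I$, the terms with $i<d_b$ annihilate $e_b$, and those with $i>d_b$ are zero. We obtain
\[\sum_{b\in I}\sigma_{ab}(df)\,(-1)^{d_b}d_b!\binom{m-1}{d_b}f^{m-1-d_b}e_b=0\qquad(a=1,\dots,r).\]
By Claim 2, $f^{m-1-d_b}e_b=0$ for all $b\in I$, against the choice of $m$.

\claim{4}{For some $\ell$, the ideal $\mathfrak a\cap S_\ell$ is the unit ideal or has height greater than $n$.}

By Claim 1, it is nonzero for large $\ell$. Suppose that its height is $c\le n$, and let $\mathfrak p_1,\dots,\mathfrak p_s$ be its minimal primes of height $c$. By Claim 3, there is $\ell'>\ell$ such that $\mathfrak a\cap S_{\ell'}$ is contained in none of the ideals $\mathfrak p_iS_{\ell'}$. But these are the only primes of $S_{\ell'}$ of height at most $c$ which contain $\mathfrak a\cap S_\ell$. So $\mathfrak a\cap S_{\ell'}$ has larger height, and the claim follows by repeating this step.

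\medskip

Let $\varphi_1,\dots,\varphi_s$ generate the ideal in Claim 4, with $\varphi_i\cdot{\rm Id}=H_iL$. Their common zero set $Z$, in the space of $\ell$-jets of the coefficients, is closed and is a finite union of submanifolds of codimension greater than $n$. Cover $M$ by the interiors of a locally finite family of compact sets, each contained in a trivializing chart. By Thom's transversality theorem (\cite[Chapter 3]{H}), the operators whose jets avoid $Z$ over each of these compact sets form a dense open set. For such an operator, $\sum_i\overline{\varphi_i}\,(\sum_j|\varphi_j|^2)^{-1}H_i$ is a left inverse on the interior of each compact set. Multiplying these operators on the left by a partition of unity and adding, we get a global left inverse of finite order.
\end{proof}

\section{Biseparating maps: a local description}

In this section $E$ and $F$ are bundles over $M$ and $M'$, respectively.

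\begin{definition}
An additive bijection $T:\Gamma(E)\to\Gamma(F)$ is {\em biseparating} if, for all $f,g\in\Gamma(E)$, the condition $c(f)\cap c(g)=\emptyset$ is equivalent to $c(Tf)\cap c(Tg)=\emptyset$.
\end{definition}

The next lemma is the usual construction of the {\em support map} (compare \cite[Section 3]{A}).

\begin{lemma}\label{support}
Suppose that $T$ is biseparating. Then there is a homeomorphism $h:M'\to M$ such that, for every open set $U\subset M$, a section $f$ vanishes on $U$ if and only if $Tf$ vanishes on $h^{-1}(U)$.
\end{lemma}

\begin{proof}
Let $C(f)$ be the interior of the closure of $c(f)$. Every regular open set is of this form: fill it densely with disjoint small balls, and add suitably small bump sections. Also, $C(f)\subset C(g)$ if and only if every section disjoint from $g$ is disjoint from $f$. Hence $\theta(C(f)):=C(Tf)$ defines an isomorphism between the Boolean algebras of regular open sets, and $f$ vanishes on a regular open set $U$ if and only if $Tf$ vanishes on $\theta U$.

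If $\overline U\cap\overline V=\emptyset$, then every section of $E$ is the sum of one vanishing on $U$ and one vanishing on $V$. So every section of $F$ vanishes on $\overline{\theta U}\cap\overline{\theta V}$, and this set is empty. The converse holds by symmetry. Taking complements, $\overline U\subset V$ if and only if $\overline{\theta U}\subset\theta V$.

Fix $y\in M'$ and concentric coordinate balls $V_j$ shrinking strictly to $y$, and put $U_j:=\theta^{-1}V_j$. Suppose that $\bigcap U_j=\emptyset$. Then the sets $U_j\setminus\overline{U_{j+1}}$ form a locally finite family. Their joins over $j\equiv0$ and over $j\equiv2\pmod4$ have disjoint closures, while $y$ is in the closure of the images of both. This is impossible, so there is $x\in\bigcap U_j$.

If $y\in\theta U$, then $U_j\subset U$ for some $j$, and $x\in U$. Conversely, if $x\in U$, take a regular open neighborhood $U'$ of $x$ with $\overline{U'}\subset U$. Then $\theta U'$ meets every $V_j$, and $y\in\overline{\theta U'}\subset\theta U$. Thus $h(y):=x$ is well defined and $h^{-1}(U)=\theta U$. The same construction for $T^{-1}$ gives the inverse of $h$.
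\end{proof}

In particular, $T$ acts on germs and on locally defined sections.

\begin{theorem}\label{local}
Suppose that $T:\Gamma(E)\to\Gamma(F)$ is a $\K$-linear biseparating map (for $\K=\R$, additivity is enough). Then $h$ is a diffeomorphism, and there is an invertible differential operator $P:\Gamma(h^*E)\to\Gamma(F)$ such that $Tf=P(f\circ h)$ for every $f$. In particular $T$ is continuous for the topologies of uniform convergence of all derivatives on compact sets.
\end{theorem}

\begin{proof}
We regard the bundles as real, and use only additivity. Fix $y_0\in M'$, put $x_0:=h(y_0)$, and take coordinates and trivializations near these points.

\claim{1}{There are a ball $B$ centered at $x_0$, an integer $k$, and $\delta>0$ such that $|Tf|\le1$ whenever $f$ has compact support in $B\setminus\{x_0\}$ and $\|f\|_{C^k}\le\delta$.}

Otherwise we can choose sections $f_j$, with disjoint compact supports tending to $x_0$, such that $\|jf_j\|_{C^j}\le2^{-j}$ and $\sup|Tf_j|>1$. Then $f:=\sum jf_j$ is smooth. By Lemma~\ref{support}, $Tf=jTf_j$ on $h^{-1}({\rm supp}f_j)$. So $Tf$ is unbounded near $y_0$, which is absurd.

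\claim{2}{There are continuous matrix functions $a_\alpha$ on $h^{-1}(B)$ such that
\begin{equation}\label{peetre}
(Tf)(y)=\sum_{|\alpha|\le k}a_\alpha(y)\,(\partial^\alpha f)(h(y)).
\end{equation}}

For $y\ne y_0$, Claim 1 shows that the additive map $f\mapsto(Tf)(y)$ is continuous for the $C^k$ norm on sections supported in $B\setminus\{x_0\}$. So it is a distribution of order at most $k$ supported at $h(y)$, and \eqref{peetre} holds at $y$. For a constant vector $e$ we have
\[\alpha!\,a_\alpha(y)e=\sum_{\beta\le\alpha}\binom\alpha\beta(-h(y))^{\alpha-\beta}\,T(x^\beta e)(y).\]
Hence $a_\alpha$ extends continuously to $y_0$, and \eqref{peetre} holds there by continuity.

\claim{3}{$h$ is smooth near $y_0$.}

Since $T$ is onto, there are a section $f$ and a real linear functional $\ell$ with $\ell((Tf)(y_0))\ne0$. For a coordinate function $x_i$ and $y$ near $y_0$, put
\[p(y,t):=\frac{\ell\big(T((t-x_i)^{2k+1}f)(y)\big)}{\ell\big((Tf)(y)\big)}.\]
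This is a monic polynomial of degree $2k+1$ in $t$ with smooth coefficients. By \eqref{peetre}, it is divisible by $(t-h_i(y))^{k+1}$. Lemma~\ref{root} shows that $h_i$ is smooth.

\medskip

The formula in the proof of Claim 2 now shows that the $a_\alpha$ are smooth. The same arguments apply to $T^{-1}$, and the theorem follows.
\end{proof}

\section{Some results on $K$-theory}

Here we prove that an invertible differential operator preserves the stable class of a bundle. We use Weibel's homotopy $K$-theory $KH$ (\cite{W}). It is a functor from rings, not necessarily unital, to spectra, it receives a natural map from algebraic $K$-theory, and it has the following properties.

\begin{itemize}
\item It takes short exact sequences of rings to fibre sequences, and it commutes with filtered unions.
\item It vanishes on nilpotent rings and on rings of the form $\lambda A[\lambda]$.
\item It takes the corner inclusion $A\to M_c(A)$ to an equivalence.
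\end{itemize}

For real or complex Banach algebras $A$ there is also a natural map of spectra
\begin{equation}\label{comparison}
KH(A)\to K^{\rm top}(A)
\end{equation}
which sends the class of an idempotent to its usual class. It is obtained by applying the comparison map from nonconnective algebraic $K$-theory to $K^{\rm top}$ (\cite[Section 2]{R}) to the homomorphisms $A[\Delta^\bullet]\to C(\Delta^\bullet,A)$, and using the homotopy invariance of $K^{\rm top}$.

For a unital ring $R$, let $R\langle y\rangle:=R[[y]][\partial]$ be the ring of differential operators of finite order with formal power series coefficients.

\begin{lemma}\label{toeplitz}
There is a map of spectra $\rho:KH(R\langle y\rangle)\to KH(R)$, natural in $R$, such that $\rho[p]=-[p]$ for every idempotent matrix $p$ over $R$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the ring of matrices $(a_{ij})_{i,j\ge0}$ over $R$ such that, for some $c$, $a_{ij}=0$ whenever $j>i+c$. The matrices with only finitely many nonzero columns form a two-sided ideal $\mathcal K$. Those supported in the first $c$ columns form an extension of $M_c(R)$ by an ideal of square zero. Therefore $a\mapsto ae_{00}$ induces an equivalence $KH(R)\to KH(\mathcal K)$.

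Writing a bar for classes modulo $\mathcal K$, consider the ring
\[\mathcal T:=\{(q,a_0,a_1)\in(\mathcal C/\mathcal K)[\lambda]\times\mathcal C\times\mathcal C:\ q(0)=\overline{a_0},\ q(1)=\overline{a_1}\}.\]
Define $s:\mathcal C\to\mathcal T$ by $s(a):=(\overline a,a,a)$, and $\kappa:R\to\mathcal T$ by $\kappa(a):=(0,0,ae_{00})$.

\claim{1}{$\kappa$ induces an equivalence from $KH(R)$ to the cofibre of $KH(s)$.}

The map $s$ is a section of the projection onto $a_0$. So the cofibre is $KH(\mathcal T_0)$, where $\mathcal T_0$ is the kernel of this projection. The claim follows from the exact sequence
\[0\to\mathcal K\to\mathcal T_0\to\lambda(\mathcal C/\mathcal K)[\lambda]\to0.\]

\claim{2}{There is a natural homomorphism $\vartheta:R\langle y\rangle\to\mathcal T$ such that $\vartheta(a)=s(a)-\kappa(a)$ for $a\in R$.}

Let $b=\sum b_{lm}y^l\partial^m$ have order $k$. Its action on the formal powers $y^{j-\lambda}$, $j\in\Z$, is given by the matrix
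\[B(\lambda)_{ij}:=\sum_{l-m=i-j}b_{lm}\,(j-\lambda)(j-\lambda-1)\cdots(j-\lambda-m+1)\qquad(i,j\in\Z).\]
The entries have degree at most $k$ in $\lambda$, and they vanish for $j>i+k$. The assignment $b\mapsto B(\lambda)$ is multiplicative. Let $\tau(b)\in\mathcal C[\lambda]$ be the corner $i,j\ge0$ of $B(\lambda)$. The $(i,j)$ entry of $\tau(bb')-\tau(b)\tau(b')$ is $\sum_{l<0}B(\lambda)_{il}B'(\lambda)_{lj}$, which is zero if $j$ is at least the order of $b'$. So $\tau$ gives a homomorphism $\overline\tau$ into $(\mathcal C/\mathcal K)[\lambda]$.

Since $b$ preserves $R[[y]]$, we have $B(0)_{ij}=0$ for $i<0\le j$. Consequently the value $\tau_0$ of $\tau$ at $\lambda=0$ is itself a homomorphism into $\mathcal C$. Let $\tau_1(b)$ be obtained from $\tau_0(b)$ by inserting an initial row and an initial column of zeros. This is a homomorphism too. As $B(1)_{ij}=B(0)_{i-1,j-1}$, the matrix $\tau_1(b)$ differs from the value of $\tau(b)$ at $\lambda=1$ only in the initial column. Thus $\vartheta:=(\overline\tau,\tau_0,\tau_1)$ takes values in $\mathcal T$. For $a\in R$ we have $\tau_1(a)=a(1-e_{00})$, which proves the claim.

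\medskip

Define $\rho$ as $KH(\vartheta)$, followed by the map to the cofibre of $KH(s)$ and by the inverse of the equivalence in Claim 1. If $p$ is idempotent, then $s(p)$ is the sum of the orthogonal idempotents $\vartheta(p)$ and $\kappa(p)$. Hence $\rho[p]=-[p]$.
\end{proof}

\begin{theorem}\label{stable}
Suppose that $E$ and $F$ are bundles over $M$, and that there is an invertible differential operator $P:\Gamma(E)\to\Gamma(F)$. Then $E$ and $F$ are stably isomorphic.
\end{theorem}

\begin{proof}
Realize $E$ and $F$ as the images of idempotent matrices $p_E$ and $p_F$ over $C(M):=C(M,\K)$. Embed $M$ in some $\R^N$, and choose connections on the two bundles. For a unital ring $R$, write $R_N:=R\langle y_1\rangle\cdots\langle y_N\rangle$. This ring contains $R[[y_1,\dots,y_N]][\partial_1,\dots,\partial_N]$. Applying Lemma~\ref{toeplitz} $N$ times, we get a natural map $\rho_N:KH(R_N)\to KH(R)$ with $\rho_N[p]=(-1)^N[p]$ for idempotent matrices $p$ over $R$.

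Fix $x\in M$. By the exponential map and radial parallel transport, $P$ becomes an operator from $E_x$-valued to $F_x$-valued functions defined near $0\in T_xM$. Let it act on functions defined near $0\in\R^N=T_xM\oplus(T_xM)^\perp$, with the normal variable as a parameter. In the standard coordinates $y$ of $\R^N$ it has the form $\sum_\alpha a_\alpha(x,y)\partial^\alpha$, where $a_\alpha(x,y)\in{\rm Hom}(E_x,F_x)$ depends smoothly on $(x,y)$. Replace each coefficient by its Taylor series at $y=0$, and call the result $\widehat P$. This construction respects compositions and identities. So, for $Q:=P^{-1}$,
\begin{equation}\label{equiv}
\widehat Q\widehat P=p_E,\qquad\widehat P\widehat Q=p_F.
\end{equation}
Over a compact set $X\subset M$ the orders are bounded, and $\widehat P$, $\widehat Q$ are matrices over $C(X)_N$.

If $M$ is compact, \eqref{equiv} gives $[p_E]=[p_F]$ in $K_0(C(M)_N)$. Applying $\rho_N$ and \eqref{comparison}, we obtain $[E]=[F]$ in topological $K$-theory.

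In general, exhaust $M$ by compact submanifolds with boundary $X_1\subset X_2\subset\cdots$, and let $B:=\varprojlim C(X_i)_N$. Then \eqref{equiv} gives $[p_E]=[p_F]$ in $K_0(B)$. Consider the maps
\[KH(B)\to\holim_iKH(C(X_i)_N)\xrightarrow{\ \rho_N\ }\holim_iKH(C(X_i))\to\holim_iK^{\rm top}(C(X_i)).\]
The group $\pi_0$ of the last spectrum is $[M,\Z\times BO]$ or $[M,\Z\times BU]$, according to the field. The classes of $p_E$ and $p_F$ come from $C(M)_N$. By the naturality of $\rho_N$ with respect to the restrictions $C(M)\to C(X_i)$, they are sent to $(-1)^N[E]$ and $(-1)^N[F]$. So $[E]=[F]$ again.

Since $M$ is finite-dimensional, this equality means that $E$ and $F$ are stably isomorphic as topological bundles, and hence as smooth bundles.
\end{proof}

\section{Biseparating maps and stably isomorphic bundles}

We now construct invertible operators. The basic step exchanges one equation of a system for another.

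\begin{lemma}\label{swap}
Suppose that $\Lambda$ is a finite system of scalar equations on $W$, possibly empty, and that $\alpha,\gamma:\Gamma(W)\to C^\infty(M,\K)$ are differential operators. If $(\Lambda,\alpha,\gamma)$ has a right inverse of finite order, then there is a differential operator $\Phi$ on $\Gamma(W)$ with $\Phi^2=1$ and $(\Lambda,\alpha)\Phi=(\Lambda,\gamma)$. It has finite order if $\alpha$ and $\gamma$ do.
\end{lemma}

\begin{proof}
Let $R_\alpha$ and $R_\gamma$ be the last two columns of the right inverse, and put
\begin{equation}\label{reflection}
\Phi:=1+(R_\alpha-R_\gamma)(\gamma-\alpha).
\end{equation}
Then $\Lambda\Phi=\Lambda$ and $\alpha\Phi=\gamma$. Also $(\gamma-\alpha)(R_\alpha-R_\gamma)=-2$, so $\Phi^2=1$.
\end{proof}

Two systems $L$, $L'$ on $W$ will be called {\em equivalent} if $L'=L\Phi$ for an invertible operator $\Phi$ such that $\Phi$ and $\Phi^{-1}$ have finite order. In that case $\Phi$ maps the sheaf of solutions of $L'$ isomorphically onto that of $L$.

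\begin{prop}\label{exchange}
Suppose that $k\ge0$, $m\ge1$, and $\rk W\ge k+m+2$. Let $\Lambda$ denote a system of $k$ equations on $W$, and $\gamma$, $\gamma'$ systems of $m$ equations, all with prescribed positive orders.
\begin{itemize}
\item[(a)] If $\alpha:W\to\K^m$ is a surjective bundle map, then a generic $(\Lambda,\gamma)$ is equivalent to $(\Lambda,\alpha)$.
\item[(b)] For a generic pair $(\gamma,\gamma')$, the systems $\gamma$ and $\gamma'$ are equivalent.
\end{itemize}
\end{prop}

\begin{proof}
(a) For $i=1,\dots,m$, let $W_i$ be the kernel of $(\alpha_1,\dots,\alpha_i)$. It is a subbundle of rank at least $k+m+2-i$. Consider the restriction $L^i$ of $(\Lambda,\gamma_i,\dots,\gamma_m)$ to $\Gamma(W_i)$, which consists of $k+m+1-i$ equations. Once a complement of $W_i$ is chosen, the map $(\Lambda,\gamma)\mapsto L^i$ is the projection of a product onto a factor, so it is continuous and open. By Theorem~\ref{gromov}, for generic $(\Lambda,\gamma)$ each $L^i$ has a right inverse $R^i$ of finite order.

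Let $s$ be a bundle map splitting $(\alpha_1,\dots,\alpha_i)$. Then
\[(a,b)\longmapsto sa+R^i\big(b-(\Lambda,\gamma_i,\dots,\gamma_m)sa\big)\]
is a right inverse of the system $(\alpha_1,\dots,\alpha_i,\Lambda,\gamma_i,\dots,\gamma_m)$. By Lemma~\ref{swap}, the systems
\[(\Lambda,\alpha_1,\dots,\alpha_{i-1},\alpha_i,\gamma_{i+1},\dots,\gamma_m)\quad\text{and}\quad(\Lambda,\alpha_1,\dots,\alpha_{i-1},\gamma_i,\gamma_{i+1},\dots,\gamma_m)\]
are equivalent. Letting $i$ run from $m$ to $1$ proves (a).

(b) Each system $(\gamma'_1,\dots,\gamma'_i,\gamma_i,\dots,\gamma_m)$ has $m+1<\rk W$ equations, so generically all of them have right inverses of finite order. We conclude in the same way.
\end{proof}

We can now state our main result in full.

\begin{theorem}\label{main}
Suppose that $E$ and $F$ are $\K$-vector bundles of finite rank over $M$ and $M'$. Then the following statements are equivalent.
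\begin{itemize}
\item[(1)] There is a $\K$-linear biseparating map $T:\Gamma(E)\to\Gamma(F)$.
\item[(2)] There is a diffeomorphism $h:M'\to M$ such that $h^*E$ and $F$ are stably isomorphic.
\end{itemize}
More precisely, every such $T$ has the form $Tf=P(f\circ h)$, with $h$ as in {\rm (2)} and $P$ an invertible differential operator. Conversely, every $h$ as in {\rm (2)} arises in this way, with $P$ and $P^{-1}$ of finite order.
\end{theorem}

\begin{proof}
Theorems~\ref{local} and~\ref{stable} give the description of $T$ and the implication from (1) to (2).

Assume (2). We may suppose that $M=M'$ and that $h$ is the identity. If the bundles have rank one, taking determinants shows that they are isomorphic. So let their rank be at least two, and identify $E\oplus\K^m$ and $F\oplus\K^m$ with a single bundle $W$, where $m\ge1$. There are surjective bundle maps $\alpha,\beta:W\to\K^m$ with kernels $E$ and $F$, and $\rk W\ge m+2$. By Proposition~\ref{exchange}(a) with $k=0$, a generic first order system $\gamma$ is equivalent to both $\alpha$ and $\beta$. So $\gamma=\alpha\Phi=\beta\Psi$, and $\Psi\Phi^{-1}$ restricts to an invertible operator $P:\Gamma(E)\to\Gamma(F)$. Both $P$ and $P^{-1}$ have finite order.

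Finally, $c(Pf)$ is an open subset of the support of $f$, so it is contained in $C(f)$. Hence $P$ preserves disjointness, and the same holds for $P^{-1}$.
\end{proof}

An isomorphism of sheaves of vector spaces $\sh(E)\to\sh(F)$ induces a biseparating map whose support map is the identity. This gives the following.

\begin{corollary}\label{sheaves}
Two bundles over $M$ have isomorphic sheaves of smooth sections, as sheaves of $\K$-vector spaces, if and only if they are stably isomorphic. In particular, $\sh(TM)\cong\sh(\R^n)$ if and only if $M$ is stably parallelizable.
\end{corollary}

\noindent
{\em Example.} Let $S^2\subset\R^3$ have coordinates $x,y,z$ and unit normal $\mathbf n=(x,y,z)$. Let $X$ be the gradient of $z$ on $S^2$, so that $Xz=1-z^2$. On $W=\R^3$ consider $\alpha(v):=\mathbf n\cdot v$ and $\gamma(v):=v_1+Xv_2$. The operator
\[R_\gamma w:=(zw-Xw)\,(z,0,-x)+w\,(0,z,-y)\]
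satisfies $\alpha R_\gamma=0$ and $\gamma R_\gamma=1$. Together with $R_\alpha g:=g\mathbf n-R_\gamma\gamma(g\mathbf n)$, it gives a right inverse of $(\alpha,\gamma)$. The involution \eqref{reflection} then maps the vector fields on $S^2$ onto the solutions of $v_1=-Xv_2$, which are freely parametrized by $(v_2,v_3)$. Explicitly, for a vector field $v$ put
\[g:=v_1+Xv_2,\qquad w:=(1+x)g+X(yg).\]
Then
\[Tv:=\big(v_2+yg-zw,\ \ v_3+zg+(xz+y)w-xXw\big)\]
is an invertible differential operator from $\Gamma(TS^2)$ onto $C^\infty(S^2,\R^2)$.

\section{Generic systems and their sheaves of solutions}

In this section, isomorphisms of sheaves are isomorphisms of sheaves of $\K$-vector spaces on $M$.

\begin{theorem}\label{systems}
For each bundle $W$ over $M$ and each $d=(d_1,\dots,d_k)$ with $\rk W\ge k+2$, there is a dense open set $\mathcal G_d(W)\subset\Diff_d(W)$ of right invertible systems with the following properties.
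\begin{itemize}
\item[(1)] If $d$ and $d'$ have the same length $k$, then every $L\in\mathcal G_d(W)$ is equivalent to every $L'\in\mathcal G_{d'}(W)$. If there is a surjective bundle map $W\to\K^k$, they are equivalent to it as well.
\item[(2)] Let $\mathcal S(W,k)$ be the sheaf of solutions of any of these systems, and put $\mathcal S(W,0):=\sh(W)$. If also $\rk W'\ge k'+2$, then $\mathcal S(W,k)\cong\mathcal S(W',k')$ if and only if $W\oplus\K^{k'}$ and $W'\oplus\K^k$ are stably isomorphic.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\mathcal O_{d,d'}\subset\Diff_d(W)\times\Diff_{d'}(W)$ be a dense open set of pairs of equivalent right invertible systems, as given by Proposition~\ref{exchange}(b) and Theorem~\ref{gromov}. Define $\mathcal G_d(W)$ as the first projection of $\mathcal O_{d,d}$. It is dense and open.

Each $L\in\mathcal G_d(W)$ is equivalent to all members of some nonempty open set $U\subset\Diff_d(W)$. The same holds for $L'\in\mathcal G_{d'}(W)$ and some $U'\subset\Diff_{d'}(W)$. Since $U\times U'$ meets $\mathcal O_{d,d'}$, the systems $L$ and $L'$ are equivalent. The remaining assertion in (1) follows from Proposition~\ref{exchange}(a).

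\claim{1}{$\mathcal S(W\oplus\K^m,k+m)\cong\mathcal S(W,k)$ for every $m\ge1$.}

Let $\alpha:W\oplus\K^m\to\K^m$ be the projection. A generic first order system $(\Lambda,\gamma)$ of $k+m$ equations on $W\oplus\K^m$ has three properties. Its sheaf of solutions is $\mathcal S(W\oplus\K^m,k+m)$. It is equivalent to $(\Lambda,\alpha)$, by Proposition~\ref{exchange}(a). And the sheaf of solutions of $\Lambda|_W$ is $\mathcal S(W,k)$. Since $(\Lambda,\alpha)$ and $\Lambda|_W$ have the same solutions, the claim follows.

\medskip

Suppose that $W\oplus\K^{k'+l}\cong W'\oplus\K^{k+l}$. Then Claim 1 identifies both $\mathcal S(W,k)$ and $\mathcal S(W',k')$ with $\mathcal S(W\oplus\K^{k'+l},k+k'+l)$.

Conversely, a right inverse gives a splitting $\sh(W)\cong\mathcal S(W,k)\oplus\sh(\K^k)$, and similarly for $W'$. So $\mathcal S(W,k)\cong\mathcal S(W',k')$ implies $\sh(W\oplus\K^{k'})\cong\sh(W'\oplus\K^k)$, and Corollary~\ref{sheaves} applies.
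\end{proof}

Every class in the topological $K$-theory of $M$ has the form $[W]-k$. So the isomorphism classes of the sheaves $\mathcal S(W,k)$ correspond bijectively to the classes of virtual rank at least two. For a trivial bundle $W$ we obtain the normal form announced in the introduction.

\begin{corollary}\label{normal}
Let $r\ge2$. For a generic system $L$ of $k$ equations in $k+r$ unknown functions on $M$, there is an invertible differential operator $\Psi$ such that $L\Psi u=(u_1,\dots,u_k)$. On every open subset of $M$, the solutions of $Lv=g$ are the functions $v=\Psi(g,w)$, where $w$ is an arbitrary $r$-tuple of smooth functions, uniquely determined by $v$.
\end{corollary}

We finish by showing that the condition $r\ge2$ is necessary.

\begin{prop}\label{sharp}
Suppose that $n\ge2$, and that $A$, $B$ are scalar operators of order one whose principal symbols are linearly independent at some point. Then there is no invertible operator $\Psi$ with $(A,B)\Psi=(1,0)$.
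\end{prop}

\begin{proof}
Assume that $\Psi$ exists, and take Taylor series at that point. We work in $D:=\mathsf Q[\partial]$, where $\mathsf Q$ is the fraction field of $\K[[y_1,\dots,y_n]]$. The operators of order at most $N$ form a right $\mathsf Q$-vector space $D_N$ of dimension $\nu(N)$. The map $(U,V)\mapsto AU+BV$ from $D^2$ to $D$ is onto, and its kernel is freely generated by the second column of $\Psi$. If that column has order $c$, then $I_N:=AD_N+BD_N$ has dimension $2\nu(N)-\nu(N-c)$ for large $N$.

The associated graded space of $I_N$ contains the part of degree at most $N+1$ of the ideal generated by the two symbols. This part has dimension $2\nu(N)-\nu(N-1)$. For large $N$, the associated graded space also contains $1$. Hence $\nu(N-c)<\nu(N-1)$, that is, $c\ge2$. Since $I_N\subset D_{N+1}$, we get
\[\nu(N-1)-\nu(N-2)\le\nu(N-1)-\nu(N-c)\le\nu(N+1)-2\nu(N)+\nu(N-1).\]
The left side is a polynomial of degree $n-1$ in $N$ with positive leading coefficient, and the right side has degree $n-2$. This is impossible.
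\end{proof}

\noindent
{\bf Final Remark.}
Lemma~\ref{support} and its proof are valid for sections of class $C^m$, $1\le m<\infty$. A linear biseparating map between spaces of such sections therefore restricts to biseparating maps over charts, and by \cite{A} it is induced by an isomorphism of bundles. So the operator in our Example has no counterpart in any finite order of differentiability. On the other hand, Theorem~\ref{stable} detects more than the usual characteristic classes. A real bundle representing the nonzero element of $\widetilde{KO}(S^9)$ has trivial Stiefel--Whitney and Pontryagin classes, and yet no biseparating map takes its sections to those of a trivial bundle.

Our results concern fibres of finite dimension, whereas Problem 2 of \cite{A} also allows Banach spaces. They also leave the following two questions open.

\medskip

\noindent
{\bf Problem 1.} Does Corollary~\ref{normal} hold for every right invertible system with smooth coefficients, and not only for generic ones? For polynomial coefficients on $\R^n$ and a polynomial right inverse, this follows from \cite{St}.

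\noindent
{\bf Problem 2.} Let $Y$ and $Y'$ be manifolds, and suppose that the sheaves of smooth maps from $M$ into $Y$ and into $Y'$ are isomorphic through nonlinear differential operators. Must $Y$ and $Y'$ be diffeomorphic?

\begin{thebibliography}{LNW}

\bibitem[AM]{AM} I. Amemiya and K. Masuda, {\em On Joris' theorem on differentiability of functions}. Kodai Math. J. {\bf 12} (1989), 92--97.

\bibitem[A]{A} J. Araujo, {\em Automatic continuity and weighted composition operators between spaces of vector-valued differentiable functions}. arXiv:math/0012205. Published, under a different title, in Adv. Math. {\bf 187} (2004), 488--520. We refer to the numbering of the preprint.

\bibitem[Ba]{Ba} H. Bass, {\em $K$-theory and stable algebra}. Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 22} (1964), 5--60.

\bibitem[Bo]{Bo} N. Bourbaki, {\em Commutative algebra, Chapters 1--7}. Springer, 1989.

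\bibitem[CH]{CH} S. C. Coutinho and M. P. Holland, {\em Module structure of rings of differential operators}. Proc. London Math. Soc. (3) {\bf 57} (1988), 417--432.

\bibitem[Cu]{Cu} J. Cuntz, {\em Bivariant $K$-theory and the Weyl algebra}. $K$-Theory {\bf 35} (2005), 93--137.

\bibitem[DL]{DL} R. De Leo, {\em Proof of a Gromov conjecture on the infinitesimal invertibility of the metric inducing operators}. arXiv:1711.01709.

\bibitem[Gb]{Gb} J. Grabowski, {\em Isomorphisms of algebras of smooth functions revisited}. Arch. Math. (Basel) {\bf 85} (2005), 190--196.

\bibitem[Gr]{Gr} M. Gromov, {\em Partial differential relations}. Springer, 1986.

\bibitem[H]{H} M. W. Hirsch, {\em Differential topology}. Springer, 1976.

\bibitem[J]{J} H. Joris, {\em Une $C^\infty$-application non-immersive qui poss\`ede la propri\'et\'e universelle des immersions}. Arch. Math. (Basel) {\bf 39} (1982), 269--277.

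\bibitem[LNW]{LNW} C.-W. Leung, C.-K. Ng, and N.-C. Wong, {\em Automatic continuity and $C_0(\Omega)$-linearity of linear maps between $C_0(\Omega)$-modules}. arXiv:1005.4561.

\bibitem[LT]{LT} D. H. Leung and W.-K. Tang, {\em Banach--Stone theorems for maps preserving common zeros}. arXiv:0906.0219.

\bibitem[LW]{LW} D. H. Leung and Y.-S. Wang, {\em Compact and weakly compact disjointness preserving operators on spaces of differentiable functions}. arXiv:1203.3607.

\bibitem[Mr]{Mr} J. Mr\v cun, {\em On isomorphisms of algebras of smooth functions}. Proc. Amer. Math. Soc. {\bf 133} (2005), 3109--3113.

\bibitem[My]{My} S. B. Myers, {\em Algebras of differentiable functions}. Proc. Amer. Math. Soc. {\bf 5} (1954), 917--922.

\bibitem[Pe]{Pe} J. Peetre, {\em Une caract\'erisation abstraite des op\'erateurs diff\'erentiels}. Math. Scand. {\bf 7} (1959), 211--218; correction, ibid. {\bf 8} (1960), 116--120.

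\bibitem[QR]{QR} A. Quadrat and D. Robertz, {\em Computation of bases of free modules over the Weyl algebras}. J. Symbolic Comput. {\bf 42} (2007), 1113--1141.

\bibitem[Q]{Q} D. Quillen, {\em Higher algebraic $K$-theory I}. Lecture Notes in Math. {\bf 341}, Springer, 1973, 85--147.

\bibitem[R]{R} J. Rosenberg, {\em Comparison between algebraic and topological $K$-theory for Banach algebras and $C^*$-algebras}. In {\em Handbook of $K$-theory}, Springer, 2005, 843--874.

\bibitem[St]{St} J. T. Stafford, {\em Module structure of Weyl algebras}. J. London Math. Soc. (2) {\bf 18} (1978), 429--442.

\bibitem[Sw]{Sw} R. G. Swan, {\em Vector bundles and projective modules}. Trans. Amer. Math. Soc. {\bf 105} (1962), 264--277.

\bibitem[W]{W} C. A. Weibel, {\em Homotopy algebraic $K$-theory}. Contemp. Math. {\bf 83} (1989), 461--488.

\end{thebibliography}

\end{document}
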